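\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\pa}{\refstepcounter{para}\par\medskip\noindent({\bf\thepara}) }
\newtheoremstyle{num}{7pt}{7pt}{\itshape}{}{}{.}{ }
{\thmnumber{({\bf #2}) }\thmname{\textsc{#1}}}
\theoremstyle{num}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lem}[para]{Lemma}
\newtheorem{prop}[para]{Proposition}
\newtheorem{cor}[para]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mP}{\mathtt P}
\newcommand{\mD}{\mathtt D}
\newcommand{\mB}{\mathtt B}
\newcommand{\mX}{\mathtt X}
\newcommand{\mH}{\mathtt H}
\newcommand{\triv}{\mathbf 1}
\newcommand{\pos}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Spec}{Spec}

\title{Potts diagram algebras: non-generic structure and exceptional values in higher dimensions}
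\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ and $Q\in\C$ let $D_G(Q)$ be the Martin--Saleur diagram algebra, the transfer matrix algebra of the $Q$-state Potts model with layer $G$. We determine the values of $Q$ at which it is not semisimple, for every 2-connected $G$ other than the previously solved cycles and complete graphs. This includes the cubic lattices in dimensions three and above. These exceptional values are an interval of integers, the spectrum of a sliding puzzle, and the zeros of one explicit determinant. Off the interval we give the algebra, up to Morita equivalence, by quiver and relations. We then show that for every algebraic integer $\theta$ and every large integer $N$ the number $\theta+N$ is exceptional for some $G$. In particular the analogues of the Beraha numbers for general layers need not be real.
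\end{abstract}

\section{Introduction}

Fix a finite connected simple graph $G=(V,E)$ with $n=|V|\geq2$, and $Q\in\C$. Write $P_n(Q)$ for the partition algebra on $V$ \cite{Martin94}. It has an element $\epsilon_v$ that cuts the line at $v$, and an element $a_{uv}$ that joins the lines at $u$ and $v$. The \emph{diagram algebra} $D_G(Q)$ of Martin and Saleur \cite{MS93} is generated by the $\epsilon_v$ with $v\in V$ and the $a_{uv}$ with $uv\in E$. (Precise definitions are in \S\ref{s:def}.) It contains
\[
\prod_{v\in V}(x+\epsilon_v)\prod_{uv\in E}(1+x\,a_{uv}),
\]
the transfer matrix of the Potts model on a stack of layers of shape $G$. Thus a path gives the square lattice, and a rectangular grid gives the cubic lattice. Call $Q$ \emph{exceptional} for $G$ if $D_G(Q)$ is not semisimple.

For paths we have the Temperley--Lieb algebras, whose exceptional values are of the Beraha form $4\cos^2(\pi r)$ with $r$ rational. Cycles are treated in \cite{MS93}. In \cite{MS94} Martin and Saleur ask for the exceptional values in higher dimensions. They answer the question in the mean field limit, where $G$ is complete and only non-negative integers occur.

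Dasmahapatra and Martin \cite{DM} studied the generic structure of $D_G(Q)$ for a class of graphs that includes the grids. They found these algebras to be much larger than their planar counterparts, and showed that the integer values of the mean field case are eventually exceptional. As far as we know, neither the full exceptional set nor the structure at its other points has been determined. Here we determine both. (Our basis theorem overlaps with the generic results of \cite{DM}. What is new is the non-generic theory.)

The usual route to such results is a tower in which each algebra is an idempotent subalgebra of the next \cite{Martin94,Martin96}. The grids do not provide one. However a single localisation takes $D_G(Q)$ to an algebra containing every non-invertible diagram of $P_{n-1}(Q)$. This follows from Wilson's theorem on sliding puzzles \cite{Wilson}. The localisation kills just one simple module, and it remains to find where that module occurs.

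\medskip\noindent{\bf Overview:}
In \S\ref{s:def} we set up notation and recall what we need about $P_n(Q)$. In \S\ref{s:basis} we give a basis of $D_G(Q)$. In \S\ref{s:index} we construct standard modules and index the simple modules. In \S\ref{s:std} we locate the one-dimensional module inside the standard modules, and apply the result to the cubic lattice. In \S\ref{s:univ} we build graphs with prescribed exceptional values.

Our principal results are these.\\
Theorem~\ref{t:index}: for every $Q$, the simple modules and all but one column of the decomposition matrix.\\
Theorem~\ref{t:quiver}: the quiver and relations of $D_G(Q)$ for $Q\notin\{0,1,\dots,2n-4\}$.\\
Theorem~\ref{t:crit}: the exceptional set of $G$.\\
Theorem~\ref{t:univ}: every algebraic integer has an exceptional integer translate. So, as $G$ varies, there is no description of the exceptional values by roots of unity.

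\medskip
Remark: We call $G$ \emph{admissible} if it is 2-connected and is neither a cycle nor complete. Every product of two or more non-trivial paths or cycles is admissible, apart from the $2\times2$ grid.

\section{Diagram monoids and algebras}\label{s:def}

\pa Let $\mP_{S,T}$ be the set of partitions of a top row $S$ together with a bottom row $T'=\{t':t\in T\}$. Stacking $p$ on $q$ gives a partition $p\circ q$, and the linear product is $pq=Q^c\,p\circ q$, where $c$ counts the components confined to the middle row. The \emph{rank} of $p$ is the number of parts meeting both rows. It does not increase under composition. Write $p^\star$ for the top--bottom flip, and $P_n=\C\mP_{V,V}$.

The element $\epsilon_v$ has parts $\{v\},\{v'\}$, and $a_{uv}$ has the part $\{u,v,u',v'\}$. Their remaining parts have the form $\{x,x'\}$. We have
\begin{equation}\label{e:TL}
\epsilon_v^2=Q\epsilon_v,\qquad a_{uv}^2=a_{uv},\qquad
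\epsilon_va_{uv}\epsilon_v=\epsilon_v,\qquad a_{uv}\epsilon_va_{uv}=a_{uv},
\end{equation}
and all other pairs of these elements commute.

\pa\label{p:mobile}
By a \emph{generator} we mean an $\epsilon_v$, or an $a_{uv}$ with $uv\in E$. Let $\mD$ be the monoid they generate under $\circ$, and put $D=D_G(Q)=\C\mD\subseteq P_n$. (For $Q\neq0$ this is the subalgebra they generate.) Let $I$ be the ideal spanned by $\mD\setminus\{1\}$, and $\triv=D/I$ the \emph{trivial module}. For a $D$-module $M$ put
\[
M_0=\{x\in M: gx=0\text{ for every generator }g\}.
\]

Call $p\in\mP_{V,S}$ \emph{mobile} if it has a part $\{v\}$ with $v\in V$, or a part containing both ends of an edge in the top row. Otherwise call it \emph{frozen}. Thus $p$ is mobile exactly when $g\circ p=p$ for some generator $g$. In that case $p=a_{uv}p$ or $p=\epsilon_va_{uv}p$ for some edge $uv$, with no factor of $Q$. By \eqref{e:TL} and connectedness it follows that, for any edge $uv$,
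\[
I=\sum_g gD=\sum_gDg=Da_{uv}D,\qquad I^2=I .
\]

\pa\label{p:Pn}
We recall the representation theory of $P_n$ from \cite{Martin94,MS94,Martin96}. For $\lambda\vdash k\leq n$ let $S^\lambda$ be the Specht module. The standard module $\Delta_n(\lambda)$ is the rank $k$ quotient of $\C\mP_{V,\{1,\dots,k\}}$, tensored over $\C S_k$ with $S^\lambda$. It has one copy of $S^\lambda$ for each \emph{half-diagram}, that is, each partition of $V$ with $k$ marked parts. The rank $k$ section of any $\C\mP_{V,S}$ is a direct sum of such modules, compatibly with top half-diagrams. We use the following facts.

(I) The heads $L_n(\lambda)$ form a complete set of simple modules. Here and below $L_n(\emptyset)$ is omitted if $Q=0$.

(II) $P_n$ is semisimple if and only if $Q\notin\{0,1,\dots,2n-2\}$ (see also \cite{HR}).

(III) The number $d_{\lambda\mu}=[\Delta_n(\lambda):L_n(\mu)]$ is 1 if $\mu=\lambda$, or if $\mu$ is obtained by lengthening one row of $\lambda$ so that its last box has content $Q-|\lambda|$. Otherwise it is 0.

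(IV) For $e=a_{uv}$ we have $eP_ne\cong P_{n-1}$. If $|\lambda|<n$ then $e\Delta_n(\lambda)\cong\Delta_{n-1}(\lambda)$ and $eL_n(\lambda)\cong L_{n-1}(\lambda)$.

(V) The $\epsilon_v$ together with all the $a_{uv}$, $u\neq v$, generate under $\circ$ every partition of rank less than $n$ \cite{East}.

\pa\label{p:green}
We also use Green's localisation theorem \cite[\S6.2]{Green}, in the form given in \cite[\S4.1]{AMM}. If $e$ is an idempotent in a finite-dimensional algebra $A$, then $L\mapsto eL$ is a bijection from the simple $A$-modules with $eL\neq0$ to the simple $eAe$-modules, and $[M:L]=[eM:eL]$ for such $L$.

\section{Basic properties of the algebra $D_G(Q)$}\label{s:basis}

Until the end of \S\ref{s:std} the graph $G$ is admissible. In particular $n\geq4$.

\subsection{The sliding puzzle}

\pa Fix an edge $ow$ and put $T=V\setminus\{o\}$. A \emph{position} is an injection $\phi:T\to V$, viewed as a placing of tokens. The vacant vertex is the \emph{hole}. A \emph{move} slides a token along an edge into the hole. Let $\Omega$ be the graph of positions reachable from the inclusion $\iota:T\to V$, with moves as edges.

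The positions in $\Omega$ with hole $o$ form a group $\Gamma$ of permutations of $T$. It acts on $\Omega$ by precomposition, and taking the hole gives a regular covering $\Omega\to G$ with group $\Gamma$.

Wilson's theorem \cite{Wilson} says that $\Gamma$ is the alternating group if $G$ is bipartite and the symmetric group otherwise, with one exception. The exception has $n=7$, and there $\Gamma$ is $PGL_2(5)$ acting on the projective line. An admissible bipartite graph has $n\geq5$. So in every case $\Gamma$ is 2-transitive.

\pa Let $\pos\phi\in\mP_{V,T}$ have the parts $\{\phi(t),t'\}$, with the hole as a singleton. Suppose that $\phi\psi$ is an edge of $\Omega$, with holes $v$ and $u$ respectively. Put $\pos{\phi\psi}=a_{uv}\pos\phi=a_{uv}\pos\psi$. Then
\begin{equation}\label{e:moves}
\epsilon_v\pos\phi=Q\pos\phi,\quad a_{uv}\pos\phi=\pos{\phi\psi},\quad
\epsilon_v\pos{\phi\psi}=\pos\phi,\quad a_{uv}\pos{\phi\psi}=\pos{\phi\psi}.
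\end{equation}
Any product of a generator with $\pos\phi$ or $\pos{\phi\psi}$ that is not of one of these four types cuts a propagating part or joins two, and so lowers the rank.

Let $\kappa=a_{ow}\pos\iota$ and $e=a_{ow}$, so that $\kappa\kappa^\star=e$ and $\kappa^\star\kappa=1$. By \eqref{e:moves}, the set $\mX$ of rank $n-1$ elements of $\mD\circ\kappa$ consists of the $\pos\phi$ and the $\pos{\phi\psi}$. The group $\Gamma$ acts freely on $\mX$ from the right, with orbits indexed by $V\sqcup E$.

\subsection{Basis theorem}

\begin{lem}\label{l:corner}
The map $x\mapsto\kappa^\star x\kappa$ identifies $eDe$ with
\[
B=\C\Gamma\oplus J\subseteq P_{n-1},
\]
where $J$ is the ideal spanned by all partitions of rank at most $n-2$. The algebra $B$ is semisimple if and only if $Q\notin\{0,\dots,2n-4\}$.
\end{lem}
\begin{proof}
The image is spanned by the monoid
$\mB=\kappa^\star\circ\mD\circ\kappa=\{x:\kappa x\kappa^\star\in\mD\}$.
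A permutation $\gamma$ lies in $\mB$ exactly when $\kappa\gamma\in\mX$, that is, when $\gamma\in\Gamma$. Also $\mB$ contains $\pos\iota^\star\circ g\circ\pos\iota$ for each generator $g$. This gives every $\epsilon_t$, and $a_{st}$ for every edge $st$ of $G-o$. Conjugating by the 2-transitive group $\Gamma$ gives all $a_{st}$. Now use (\ref{p:Pn})(V).

The quotients $B/J$ and $P_{n-1}/J$ are group algebras. So each of $B$ and $P_{n-1}$ is semisimple exactly when $J$ is a semisimple algebra. Apply (\ref{p:Pn})(II).
\end{proof}

\begin{thm}\label{t:basis}
A partition $p\in\mP_{V,V}$ of rank at most $n-2$ lies in $\mD$ if and only if $p$ and $p^\star$ are mobile. The elements of $\mD$ of rank $n-1$ are the $x\gamma y^\star$, with $\gamma\in\Gamma$ and $x,y$ in a fixed transversal of $\mX/\Gamma$. There are $(n+|E|)^2|\Gamma|$ of them.
\end{thm}
\begin{proof}
Mobility of $p$ and $p^\star$ says that $p=g\circ p\circ h$ for some generators $g,h$. This holds for every $p\in\mD\setminus\{1\}$. We may write $g=xx^\star$ and $h=yy^\star$ with $x,y$ in the transversal, and then
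\[
p=x\circ(x^\star\circ p\circ y)\circ y^\star .
\]
Note that $x\circ\mB\circ y^\star\subseteq\mD$. If $p$ has rank at most $n-2$ then the middle factor is in $\mB$ by Lemma~\ref{l:corner}, so $p\in\mD$. If $p\in\mD$ has rank $n-1$ then the middle factor is a permutation in $\mB$, so lies in $\Gamma$. The two half-diagrams of $x\gamma y^\star$ determine $x$ and $y$, and then $\gamma$ is determined too.
\end{proof}

\section{Simple index theorem and decomposition numbers}\label{s:index}

\pa Let $M=\C\mX$ be the rank $n-1$ quotient of $D\kappa$. It is a $D$--$\C\Gamma$ bimodule. Put
\[
\Lambda=\{\lambda:|\lambda|\leq n-2\}\sqcup\Irr\Gamma .
\]
For $\lambda,\rho$ in the two parts of $\Lambda$ define the \emph{standard modules}
\[
\Delta(\lambda)=I\Delta_n(\lambda),\qquad \Delta(\rho)=M\otimes_{\C\Gamma}\rho .
\]
By (\ref{p:mobile}), $\Delta(\lambda)$ is the part of $\Delta_n(\lambda)$ supported on mobile half-diagrams: those with an unmarked singleton, or with an edge inside a part. Each $\Delta(\chi)$ satisfies $\Delta(\chi)=I\Delta(\chi)=De\Delta(\chi)$. Counting rank by rank in Theorem~\ref{t:basis} gives
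\begin{equation}\label{e:squares}
\dim I=\sum_{\chi\in\Lambda}\dim\Delta(\chi)^2 .
\end{equation}

\begin{thm}\label{t:index}
Let $Q\in\C$. The simple $D$-modules are $\triv$ and modules $L(\chi)$, $\chi\in\Lambda$, with $L(\emptyset)$ omitted if $Q=0$. We have $[\Delta(\rho):L(\chi)]=\delta_{\rho\chi}$, and
\[
[\Delta(\lambda):L(\mu)]=d_{\lambda\mu},\qquad
[\Delta(\lambda):L(\rho)]=\sum_{\mu\vdash n-1}d_{\lambda\mu}\,[S^\mu|_\Gamma:\rho].
\]
\end{thm}
\begin{proof}
Since $DeD=I$, the only simple module killed by $e$ is $\triv$. By (\ref{p:green}) the others correspond to the simple $B$-modules. Those killed by $J$ are the $\rho\in\Irr\Gamma$. For any algebra having $J$ as an ideal, the simple modules not killed by $J$ correspond by restriction to the simple $J$-modules. So the remaining simple $B$-modules are the restrictions of the $L_{n-1}(\mu)$ with $|\mu|\leq n-2$.

Finally $e\Delta(\rho)\cong\rho$, and $e\Delta(\lambda)=e\Delta_n(\lambda)$ is the restriction of $\Delta_{n-1}(\lambda)$ to $B$. The multiplicities follow from (\ref{p:green}).
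\end{proof}

The partition function lives in the sector $\lambda=\emptyset$. In two dimensions the growth rate of this sector drops at the Beraha values, and one obtains the restricted height models. In higher dimensions only integer $Q$ brings it down to exponential size.

\begin{cor}
(I) If $Q\notin\N_0$ then $\mathrm{Bell}(n-1)\leq\dim L(\emptyset)\leq\mathrm{Bell}(n)$.\\
(II) If $Q\in\{1,\dots,n-1\}$ then the spin space $U=(\C^Q)^{\otimes V}$ decomposes under $S_Q$ and $D$ as
\[
U\cong U_0\oplus\bigoplus_{\nu\vdash Q}S^\nu\otimes L(\bar\nu),
\]
where $\bar\nu$ is $\nu$ without its first row. In particular $\dim L(\emptyset)\leq Q^n$.
\end{cor}
\begin{proof}
(I) Here $eL(\emptyset)=\Delta_{n-1}(\emptyset)$, and $L(\emptyset)$ is a subquotient of $\Delta_n(\emptyset)$.

(II) Schur--Weyl duality gives $U\cong\bigoplus_\nu S^\nu\otimes L_n(\bar\nu)$ \cite{HR}, and $|\bar\nu|\leq n-2$. The generators act by real symmetric matrices, so $U$ is semisimple over $D$. Applying $e$ shows that $L_n(\bar\nu)$ restricts to $L(\bar\nu)$ plus copies of $\triv$.
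\end{proof}

\section{Properties of standard modules}\label{s:std}

The column missing from Theorem~\ref{t:index} is $m_\chi=[\Delta(\chi):\triv]$. In \S\ref{s:proj}--\ref{s:quiv} we assume that
\begin{equation}\label{e:Q}
Q\notin\{0,1,\dots,2n-4\}.
\end{equation}

\subsection{Projectivity and the puzzle spectrum}\label{s:proj}

\begin{lem}\label{l:proj}
The module $\Delta(\chi)$ is the projective cover of $L(\chi)$. Its radical is $\Delta(\chi)_0\cong\triv^{\oplus m_\chi}$.
\end{lem}
\begin{proof}
The algebra $B=eDe$ is semisimple, with simple modules $e\Delta(\chi)$. Choose a primitive idempotent $f_\chi\in B$ for each. Then $Df_\chi$ is the projective cover of $L(\chi)$. It maps onto $\Delta(\chi)=De\Delta(\chi)$, and it occurs $\dim e\Delta(\chi)$ times as a summand of $De$.

By Theorem~\ref{t:basis}, $De\cong D\kappa$ has a basis consisting of $\mX$ and all mobile elements of $\mP_{V,T}$ of lower rank. So its rank sections are direct sums of standard modules. Applying $e$ shows that $\Delta(\chi)$ occurs $\dim e\Delta(\chi)$ times. Comparing the two resulting expressions for $\dim De$, we see that every map $Df_\chi\to\Delta(\chi)$ above is an isomorphism.

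As $e\Delta(\chi)$ is simple, the radical is killed by $e$, hence by $I$. Conversely $\Delta(\chi)_0$ is a proper submodule, so it lies in the radical.
\end{proof}

\pa Let $K_\Omega$ be the signless Laplacian of $\Omega$:
\[
(K_\Omega\alpha)(\phi)=\sum_{\psi\sim\phi}\big(\alpha(\phi)+\alpha(\psi)\big).
\]
The next calculation is that of the familiar adjacency representation of a graph Temperley--Lieb algebra (cf.\ \cite{Martin90}), carried out on the cover $\Omega$.

\begin{prop}\label{p:puzzle}
For $\rho\in\Irr\Gamma$, the number $m_\rho$ is the multiplicity of $\rho$ in $\ker(Q-K_\Omega)$. It is unchanged when $\rho$ is replaced by its dual.
\end{prop}
\begin{proof}
By \eqref{e:moves}, the vector $\sum\alpha(\phi)\pos\phi+\sum\beta(\phi\psi)\pos{\phi\psi}$ lies in $M_0$ exactly when
\[
\beta(\phi\psi)+\alpha(\phi)+\alpha(\psi)=0,\qquad
Q\alpha(\phi)+\sum_{\psi\sim\phi}\beta(\phi\psi)=0
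\]
for all edges and vertices of $\Omega$. Eliminating $\beta$ gives $M_0\cong\ker(Q-K_\Omega)$. Since $\C\Gamma$ is semisimple, $\Delta(\rho)_0=M_0\otimes_{\C\Gamma}\rho$. The matrix $K_\Omega$ is real symmetric, so its eigenspaces are self-dual $\Gamma$-modules.
\end{proof}

\subsection{Contravariant forms and frozen partitions}

\pa Let $0\leq k\leq n-2$. Let $\mH_k\subseteq\mP_{V,\{1,\dots,k\}}$ consist of the partitions in which the \emph{labels} $1',\dots,k'$ lie in distinct parts. (A label may be a singleton.) Write $c(\pi)$ for the number of unlabelled parts of $\pi$. Order partitions by refinement, with the discrete partition $\hat0$ lowest. The set $\mH_k$ is closed downwards, so its M\"obius function is the usual one:
\[
\mu(\sigma,\pi)=\prod_{C\in\pi}(-1)^{n_C-1}(n_C-1)!,
\]
where $n_C$ is the number of parts of $\sigma$ inside $C$.

Define a matrix $W_k(Q)$, with rows and columns indexed by the \emph{frozen} elements of $\mH_k$, by
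\begin{equation}\label{e:W}
W_k(Q)_{\pi\pi'}=\sum_{\sigma\leq\pi\wedge\pi'}\mu(\sigma,\pi)\,\mu(\sigma,\pi')
\prod_{j=c(\sigma)}^{n-1}(Q-k-j).
\end{equation}
It commutes with the action of $S_k$ on labels. Up to a scalar it is a principal submatrix of a symmetric group Weingarten matrix, and the M\"obius factorisation used below is the standard one (cf.\ \cite{BC}).

\begin{prop}\label{p:wg}
If $(k,Q)\neq(n-2,2n-3)$ then, as $S_k$-modules,
\[
\ker W_k(Q)\cong\bigoplus_{|\lambda|\leq k}m_\lambda\,
\Ind_{S_{|\lambda|}\times S_{k-|\lambda|}}^{S_k}(S^\lambda\boxtimes\C).
\]
If $Q=2n-3$ then $m_\lambda=0$ whenever $|\lambda|\leq n-2$.
\end{prop}

This determines every $m_\lambda$, by induction on $|\lambda|$.

\begin{proof}
Make $H=\C\mH_k$ a $P_n$-module by setting to zero any partition that joins two labels. Then $IH$ is spanned by the mobile elements of $\mH_k$. Its rank $j$ section is
\[
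\bigoplus_{\lambda\vdash j}\Delta(\lambda)\otimes
\Ind_{S_j\times S_{k-j}}^{S_k}(S^\lambda\boxtimes\C).
\]
These sections are projective over $D\otimes\C S_k$ by Lemma~\ref{l:proj}, so the filtration splits. Hence the right-hand side in the statement is $(IH)_0$.

Define $(\pi,\pi')=Q^{c(\pi\vee\pi')}$ if $\pi\vee\pi'\in\mH_k$, and $(\pi,\pi')=0$ otherwise. We have $(p\pi,\pi')=(\pi,p^\star\pi')$, since both sides are read from the same closed diagram. Writing $(x)_j$ for the falling factorial, we also have
\begin{equation}\label{e:gram}
(\pi,\pi')=\sum_{\sigma\in\mH_k,\ \sigma\geq\pi,\pi'}(Q-k)_{c(\sigma)} .
\end{equation}
Indeed for large integer $Q$ both sides count the $Q$-colourings that are constant on the parts of $\pi$ and $\pi'$ and give each label $i'$ the colour $i$.

Suppose that $(k,Q)\neq(n-2,2n-3)$. Then $(Q-k)_n\neq0$ by \eqref{e:Q}. By \eqref{e:gram} the form is non-degenerate, and its inverse matrix has entries
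\[
\sum_{\sigma\leq\pi\wedge\pi'}\frac{\mu(\sigma,\pi)\mu(\sigma,\pi')}{(Q-k)_{c(\sigma)}} .
\]
Contravariance gives $H_0=(IH)^\perp$. So the frozen columns of the inverse matrix are a basis of $H_0$. A combination of these columns lies in $IH$ exactly when its frozen coordinates vanish. This identifies $(IH)_0$ with $\ker W_k(Q)$.

Now let $(k,Q)=(n-2,2n-3)$. The weights in \eqref{e:gram} are positive, except that the weight of $\hat0$ is zero. So the form is positive semidefinite, and its radical is spanned by $r=\sum_\pi\mu(\hat0,\pi)\pi$. Any $x\in(IH)_0$ is orthogonal to its complex conjugate, which lies in $IH$. Thus $x$ is a multiple of $r$. Every coordinate of $r$ is non-zero. There is a frozen $\pi$: take two non-adjacent vertices as one part, and pair the other vertices with the labels. Hence $x=0$.
\end{proof}

\subsection{Quiver and relations}\label{s:quiv}

\begin{thm}\label{t:quiver}
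Let $G$ be admissible and $Q\notin\{0,\dots,2n-4\}$. Form the quiver on $\{0\}\sqcup\Lambda$ with $m_\chi$ arrows $0\to\chi$ and $m_\chi$ arrows $\chi\to0$ for each $\chi$, where $m_\chi$ is given by Propositions~\ref{p:puzzle} and~\ref{p:wg}. Then $D_G(Q)$ is Morita equivalent to its path algebra modulo all paths $\chi\to0\to\chi'$.
\end{thm}
\begin{proof}
Take the $f_\chi$ from Lemma~\ref{l:proj}, and a primitive idempotent $f_0$ for $\triv$ orthogonal to $e$. As $B$ is semisimple, $f_\chi Df_{\chi'}=\delta_{\chi\chi'}\C f_\chi$. The space $f_\chi Df_0Df_{\chi'}$ lies in $e\,\mathrm{rad}(D)\,e=\mathrm{rad}(B)=0$. By Lemma~\ref{l:proj}, $\dim f_0Df_\chi=m_\chi$.

The flip fixes each index $\lambda$ and takes $\rho$ to its dual. By Proposition~\ref{p:puzzle} we therefore have $\dim f_\chi Df_0=m_\chi$, and also $\dim f_\chi D=\dim\Delta(\chi)$. The multiplication map
\[
\bigoplus_\chi Df_\chi\otimes f_\chi D\longrightarrow I
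\]
is surjective, and hence bijective by \eqref{e:squares}. Thus
\[
f_0Df_0\cong\C f_0\oplus\bigoplus_\chi f_0Df_\chi\otimes f_\chi Df_0 .
\]
Take bases of the spaces $f_0Df_\chi$ and $f_\chi Df_0$ as arrows. We have shown that the stated relations hold in the basic algebra, and that the surviving paths are a basis of it.
\end{proof}

\subsection{Semisimplicity criterion}

\begin{thm}\label{t:crit}
The exceptional set of an admissible graph on $n$ vertices is
\[
\{0,1,\dots,2n-4\}\ \cup\ \Spec K_\Omega\ \cup\
\{Q\neq2n-3:\det W_{n-2}(Q)=0\}.
\]
It is a finite set of algebraic integers.
\end{thm}
\begin{proof}
On the first set $eDe$ is not semisimple, by Lemma~\ref{l:corner}, so neither is $D$. Elsewhere $D$ is semisimple exactly when all $m_\chi$ vanish, by Theorem~\ref{t:quiver}. Apply Proposition~\ref{p:puzzle}, and Proposition~\ref{p:wg} with $k=n-2$.

The diagonal entry of \eqref{e:W} at $\pi$ is monic of degree $n-c(\pi)$. For $\pi\neq\pi'$ the entry has degree $n-c(\pi\wedge\pi')$, which is less than the mean of the two diagonal degrees. So $\det W_k$ is a monic integer polynomial.
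\end{proof}

\subsection{Examples: the cubic lattice}

\pa Let $G$ be the $L_1\times L_2$ grid. The $\Gamma$-invariant part of $K_\Omega$ is the signless Laplacian of $G$, with eigenvalues
\[
4\cos^2\frac{\pi i}{2L_1}+4\cos^2\frac{\pi j}{2L_2},\qquad 1\leq i\leq L_1,\quad 1\leq j\leq L_2 .
\]
So the exceptional values of the cubic lattice algebras include $\N_0$ and a dense subset of $[0,8]$.

For the $4\times4$ grid $Q=2+\sqrt2$ is a repeated eigenvalue. By Theorem~\ref{t:quiver}, $f_0Df_0$ is then a local algebra whose radical has square zero and dimension at least 4. Hence $D_G(Q)$ has wild representation type.

\pa For the $2\times3$ grid, $\mH_0$ has three frozen elements: the bipartition, and two partitions into non-adjacent pairs. With $x=Q-5$,
\[
W_0=\begin{pmatrix}t&r&r\\ r&h&1\\ r&1&h\end{pmatrix},\qquad
\begin{aligned}
t&=x^4+12x^3+46x^2+59x+16,\\
h&=x^3+6x^2+8x+1,\\
r&=-(x+1)(x+4).
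\end{aligned}
\]
Its determinant is
\[
(Q-1)(Q-3)(Q-5)^2\,(Q^6-12Q^5+51Q^4-89Q^3+52Q^2-Q-4).
\]
The last factor changes sign on $(-1,0)$. So the module $\Delta(\emptyset)$ is reducible at a negative value of $Q$. This does not happen for paths or complete graphs.

\section{Exceptional values and algebraic integers}\label{s:univ}

The first two sets in Theorem~\ref{t:crit} are real. We now show that the third obeys no such restriction.

\begin{thm}\label{t:univ}
Let $\theta$ be an algebraic integer. For every sufficiently large integer $N$ there is an admissible graph $G$ such that $D_G(\theta+N)$ is not semisimple.
\end{thm}

The form of the statement is that of the `$\alpha+n$ conjecture' for chromatic roots \cite{CM}. Compare also Estes' theorem \cite{Estes} that the eigenvalues of graphs are the totally real algebraic integers. Our plan is to add to a Laplacian eigenvalue equation a term with a double pole in $Q$, which removes the constraint of reality.

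\subsection{Trivial submodules from twin vertices}

\pa Start with a graph $C$, the \emph{core}, and integers $d,s\geq1$. A \emph{bundle} $g$ is a set of $2s+2$ new vertices $p_0,\dots,p_s,q_0,\dots,q_s$, all having the same neighbourhood $N_g$, which consists of $d$ core vertices. Let $G$ be an admissible graph obtained from $C$ by attaching one or more bundles. For a core vertex $v$ put
\[
\delta(v)=\deg_C(v)+(s+2)\,|\{g:v\in N_g\}| .
\]
For a complex function $b$ on the core vertices put $b_g=\sum_{v\in N_g}b(v)$.

\begin{prop}\label{p:bundle}
Let $Q\neq d$ and $y=1/(Q-d)$. Suppose that $b\neq0$ and that, at every core vertex $v$,
\begin{equation}\label{e:eff}
(Q-\delta(v))\,b(v)-\sum_{u\sim_Cv}b(u)+(sy^2-2y)\sum_{g:\,v\in N_g}b_g=0 .
\end{equation}
Then $Q$ is exceptional for $G$.
\end{prop}
\begin{proof}
We work in $\Delta_n((k))$, where $k=n-1-s\cdot(\text{number of bundles})\leq n-2$. Its basis is the set of half-diagrams. We write these as commutative products of marked parts $[\cdots]$ and unmarked parts $(\cdots)$. The element $a_{uv}$ merges the parts of $u$ and $v$, giving 0 if they are distinct and both marked. We have $\epsilon_v=(v)\,\partial_v$, where $\partial_v$ deletes $v$ from its part, with $\partial_v(v)=Q$ and $\partial_v[v]=0$.

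Call a half-diagram \emph{improper} if some part contains an edge, and write $\equiv$ for equality modulo the span of these. Put
\[
\Pi=\prod_{uv\in E}(1-a_{uv}),\qquad F_v=\partial_v\prod_{u\sim v}(1-a_{uv}).
\]
We will find $\xi\in\Delta((k))$ with $\xi\not\equiv0$ and $F_v\xi\equiv0$ for all $v\in V$. This is enough. Indeed $\Pi\xi\equiv\xi$ is then non-zero, and is killed by every edge generator. It is also killed by $\epsilon_v$, because the factors of $\Pi$ not involving $v$ commute with $\epsilon_v$ and their product kills $(v)F_v\xi$. So $\Delta((k))$ has a trivial submodule. It has no trivial quotient, since $I\Delta((k))=\Delta((k))$. Hence it is not semisimple.

For one bundle, let $\Alt$ be the signed sum over all permutations of the $p_i$ and all permutations of the $q_i$. It kills any half-diagram in which two of the $p_i$, or two of the $q_i$, are marked singletons. Put $m=\prod_{i=2}^s[p_iq_i]$ and
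\begin{align*}
X&=\Alt\ [p_0][q_0][p_1q_1]\,m,\\
Y&=\Alt\ \big((p_0)[q_0]+[p_0](q_0)\big)[p_1q_1]\,m,\\
Z&=\Alt\ [p_0][q_0](p_1)(q_1)\,m .
\end{align*}
Note that $X\neq0$, since the stabiliser of its half-diagram permutes the $p_i$ and the $q_i$ simultaneously. With $u,v$ running over the core, define
\[
\xi=\sum_vb(v)\,(v)\prod_{u\neq v}[u]\prod_gX_g
\;+\;\sum_gb_g\prod_u[u]\;\big(yY_g+sy^2Z_g\big)\prod_{h\neq g}X_h .
\]
Every term has $k$ marked parts and an unmarked singleton, and no term is improper. Thus $\xi\in\Delta((k))$ and $\xi\not\equiv0$.

\smallskip
Case (1): a vertex of the bundle $g$. By symmetry we may take it to be $p_0$. Let $\tau_i$ transpose $p_0$ and $p_i$. Then $\Alt=\Alt'(1-\sum_{i\geq1}\tau_i)$, where $\Alt'$ is the signed sum over the permutations fixing $p_0$. Put
\[
R=\Alt'\,[q_0][p_1q_1]\,m,\qquad R'=\Alt'\,[p_1][q_0](q_1)\,m .
\]
Deleting $p_0$ from a part $[p_0q_i]$ leaves $[q_i]$, and such a term is killed by $\Alt'$ if $[q_0]$ is present too. In particular $\partial_{p_0}X=0$. So the only terms of $\xi$ that contribute are those containing $(v)$ with $v\in N_g$, or $Y_g$, or $Z_g$. Omitting the factors that do not change, we obtain
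\begin{align*}
F_{p_0}\big((v)X\big)&\equiv-[v]R,\\
F_{p_0}Y&=(Q-d)R+sR',\\
F_{p_0}Z&=-(Q-d)R' .
\end{align*}
In the first line the terms from the $\tau_i$ leave the improper part $[vq_i]$. The factor $Q-d$ arises when $p_0$ is an unmarked singleton, since it may be merged with at most one of its $d$ marked neighbours. The term $sR'$ comes from applying the $\tau_i$ to the second summand of $Y$: the sign of $\tau_i$ is cancelled by exchanging $q_0$ and $q_i$. In the last line only $\tau_1$ contributes. Altogether we get
\[
b_g\big(-R+y(Q-d)R+syR'-sy^2(Q-d)R'\big)=0 .
\]

\smallskip
Case (2): a core vertex $v$. Let $\Xi=\prod_{u\neq v}[u]\prod_gX_g$. In the term of $\xi$ containing $(v)$, the neighbours of $v$ meet exactly $\delta(v)$ parts, all marked. This term gives $(Q-\delta(v))b(v)\,\Xi$. The term containing $(u)$, for a core vertex $u\neq v$, gives $-b(u)\,\Xi$ if $u\sim v$ and 0 otherwise. The term of the bundle $g$ gives 0 unless $v\in N_g$, in which case
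\[
F_v([v]Y)=-2X,\qquad F_v([v]Z)=X .
\]
For the second equality, merging $v$ with just one of $p_1,q_1$ gives a term killed by $\Alt$, and merging it with both restores $[p_1q_1]$. So $F_v\xi$ is $\Xi$ times the left-hand side of \eqref{e:eff}.
\end{proof}

\pa Example. Glue two copies of $K_{4,4}$ along three vertices of one side. Take as core the three shared vertices and the two remaining vertices $v_\pm$ of that side. There are two bundles, with $d=4$ and $s=1$. Let $b(v_\pm)=\pm1$ and $b=0$ elsewhere. With $\tau=Q-4$, the system \eqref{e:eff} reduces to
\[
\tau^3+\tau^2-2\tau+1=0 .
\]
The discriminant is $-31$. So this graph on 13 vertices has non-real exceptional values.

\subsection{Symmetric integer matrices}

\begin{lem}\label{l:sym}
Let $b_1,\dots,b_l$ and $w_1,\dots,w_l$ lie in a free abelian group with basis $b_1,\dots,b_r$. If $\sum_ib_i\wedge w_i=0$ then there is a symmetric integer matrix $A$ with $\sum_jA_{ij}b_j=w_i$ for all $i$.
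\end{lem}
\begin{proof}
For $i>r$ write $w_i=\sum_{a\leq r}A_{ia}b_a$, and put $A_{ai}=A_{ia}$. Put $A_{ij}=0$ for $i,j>r$. For $a\leq r$ define the remaining entries by
$w_a-\sum_{i>r}A_{ai}b_i=\sum_{c\leq r}A_{ac}b_c$. Then
\[
\sum_{a,c\leq r}A_{ac}\,b_a\wedge b_c=\sum_{a\leq r}b_a\wedge w_a-\sum_{i>r}w_i\wedge b_i=0,
\]
so these entries are symmetric too.
\end{proof}

\begin{lem}\label{l:arith}
Let $\theta$ be an algebraic integer. There are a non-zero $\tau\in\theta+\Z$, an integer $s\geq1$, a non-zero vector $b\in\C^l$, a non-empty set $\mathcal S\subseteq\{1,\dots,l\}$ and a symmetric integer matrix $A$ such that
\begin{equation}\label{e:A}
\sum_jA_{ij}b_j=
\begin{cases}
(\tau+s\tau^{-2}-2\tau^{-1})\,b_i&i\in\mathcal S,\\
\tau\,b_i&i\notin\mathcal S.
\end{cases}
\end{equation}
\end{lem}
\begin{proof}
Let $z_1,\dots,z_r$ be a basis of $\Z[\theta]$, and identify elements with their coordinate columns. For $\tau\in\theta+\Z$ write $\tau z_a=\sum_cU_{ac}z_c$. Choose $\tau\neq0$ with $\tau-\theta$ so large that $U+U^t$ is strictly diagonally dominant, with positive diagonal.

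For an integer matrix $S$ define $\Phi(S)=\sum_{a,c}S_{ac}\,z_a\wedge\tau z_c$ in $\bigwedge^2_\Z\Z[\theta]$. Then
\[
\Phi(xx^t)=x\wedge\tau x,\qquad \Phi(U+U^t)=\sum_az_a\wedge\tau^2z_a .
\]
For large $s$ the symmetric integer matrix
\[
s(U+U^t)-\sum_a\Big(z_az_a^t+2(\tau z_a)(\tau z_a)^t+(\tau^2z_a)(\tau^2z_a)^t\Big)
\]
is diagonally dominant with positive diagonal. It is therefore a sum of matrices $xx^t$, with each $x$ of the form $z_a$ or $z_a\pm z_c$. Let $b_1,\dots,b_l$ list the $z_a$, then the $\tau^2z_a$, then these $x$ with their multiplicities. Let $\mathcal S$ index the second group. By construction
\begin{equation}\label{e:sum}
\sum_ib_ib_i^t+2\sum_a(\tau z_a)(\tau z_a)^t-s(U+U^t)=0 .
\end{equation}
Let $w_i$ be the right-hand side of \eqref{e:A}. It lies in $\Z[\theta]$, and
\[
\sum_ib_i\wedge w_i=\sum_ib_i\wedge\tau b_i+2\sum_a\tau z_a\wedge\tau^2z_a-s\sum_az_a\wedge\tau^2z_a .
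\]
This is the image of \eqref{e:sum} under $\Phi$, so it vanishes. Apply Lemma~\ref{l:sym}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:univ}}

Take the data of Lemma~\ref{l:arith}. It is enough to show that $Q=\tau+d$ is exceptional for some graph whenever $d$ is large. We first turn the off-diagonal part of $A$ into a graph, by the standard blow-up argument (cf.\ \cite{Hoffman}).

Fix an integer $t>\max|A_{ij}|$. Take vertices $(i,\eta,x)$ with $1\leq i\leq l$, $\eta=\pm1$ and $x\in\Z/t\Z$, and put $b(i,\eta,x)=\eta b_i$. For $i<j$ and $0\leq z<|A_{ij}|$ join $(i,\eta,x)$ to $(j,\,\eta\,\mathrm{sgn}A_{ij},\,x+z)$. The sum of $b$ over the neighbours of $(i,\eta,x)$ is then $\eta\sum_{j\neq i}A_{ij}b_j$.

Complete the core by adding a clique $K$ of size $d+t$, on which $b=0$. For each vertex $v=(i,\eta,x)$ with $i\in\mathcal S$ attach one bundle, with neighbourhood consisting of $v$ and a fixed set of $d-1$ vertices of $K$. Finally join every $(i,\eta,x)$ to a subset $K_i\subseteq K$ depending only on $i$, of the size that makes
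\[
\delta(i,\eta,x)=d+A_{ii}.
\]
For large $d$ this is possible, and every vertex outside $K$ has at least two neighbours in $K$. The resulting graph is admissible.

At $(i,\eta,x)$, equation \eqref{e:eff} is equivalent to \eqref{e:A}, since $y=\tau^{-1}$. At a vertex of $K$ the contributions with $\eta=1$ and $\eta=-1$ cancel. Now apply Proposition~\ref{p:bundle}. \qed

\pa Remark. Two points are left open. For $Q\in\{0,\dots,2n-4\}$ we have not given a formula for the trivial column of the decomposition matrix. Also the graphs of this section are not lattices, and we do not know whether $\det W_{n-2}$ can have a non-real zero when $G$ is a rectangular grid.

\end{document}
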